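\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\pp}{\mathbb P}
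\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\lm}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\inv}{^{-1}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{\Large\textbf{Periodic solutions of fully nonlinear equations of Benjamin--Ono type by the contraction principle}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Baldi's theorem on small, multimodal, time-periodic solutions of reversible quasilinear or fully nonlinear equations of Benjamin--Ono type.

We differentiate the equation a fixed number of times. This gives a linear equation whose coefficients and right-hand side are smoother than the unknown. Its operator has to be reduced to constant coefficients only up to a bounded remainder, because the small divisors are far from each other. The resulting solution map is extended from the non-resonant set by Kirszbraun's theorem, and the extension is a contraction.

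The proof uses no Nash--Moser iteration, no tame estimates, no descent to negative orders and no paradifferential calculus. It also lowers the regularity required of the nonlinearity, and improves the regularity of the solution and the measure estimate.
\end{abstract}

\emph{MSC:} 35B10, 37K55, 37K50.

\section{The problem and main result}

This paper is about time-periodic, real solutions of
\begin{equation}\label{eq:main}
u_t+\mH u_{xx}+\pa_x(u^3)+\mN_4(u)=0,\qquad x\in\T:=\R/2\pi\Z .
\end{equation}
Here $\mH e^{ijx}=-i\,\mathrm{sign}(j)\,e^{ijx}$ is the Hilbert transform, and $\mN_4$ has one of the two forms
\begin{equation}\label{types}
\begin{aligned}
\text{(I)}\quad &\mN_4(u)=g_1(x,u,\mH u,u_x)+\pa_x\big(g_2(x,u,\mH u_x)\big),\\
\text{(II)}\quad &\mN_4(u)=g_0(x,u,\mH u,u_x,\mH u_{xx}).
\end{aligned}
\end{equation}
The hypotheses are those of \cite{Baldi}. The real functions $g_i(x,z)$ are defined for $x\in\T$ and $z$ in the unit ball $B_1$. For some integer $r$ they satisfy
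\begin{equation}\label{hyp g}
\sum_{|\alpha|\le4}\|\pa_z^\alpha g_i\|_{C^r(\T\times B_1)}\le K_{g,r},
\qquad \pa_z^\alpha g_i(x,0)=0\quad\forall\,|\alpha|\le3,
\end{equation}
and they are reversible:
\begin{equation}\label{hyp rev}
\begin{gathered}
g_1(-x,z_1,-z_2,-z_3)=-g_1(x,z),\qquad g_2(-x,z)=g_2(x,z),\\
g_0(-x,z_1,-z_2,-z_3,-z_4)=-g_0(x,z).
\end{gathered}
\end{equation}
Solutions of period $2\pi/\om$ correspond to solutions $u:\T^2\to\R$ of
\begin{equation}\label{eq:main2}
\om u_t+\mH u_{xx}+\pa_x(u^3)+\mN_4(u)=0 .
\end{equation}
We write $\|\ \|_s$ for the norm of the Sobolev space $H^s=H^s(\T^2)$.

\begin{theorem}\label{thm:main}
Assume \eqref{types}--\eqref{hyp rev} with $r\ge32$. Let $m\ge2$, and let $0<k_1<\dots<k_m$ be integers such that
\begin{equation}\label{hyp k}
k_1+\dots+k_{m-1}>k_m(m-3/2),\qquad k_1+\dots+k_m\ne(m-1/2)j\quad\forall j\in\N .
\end{equation}
With any choice of signs for the real numbers $\xi_i$, put
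\[
\rho:=\frac{k_1+\dots+k_m}{m-1/2},\qquad
\bar v(t,x):=\sum_{i=1}^m\xi_i\cos(k_ix-k_i^2t),\qquad \xi_i^2=4(\rho-k_i).
\]
Then there are constants $C,\e_*>0$, depending only on $k_1,\dots,k_m$ and $K_{g,32}$, and a relatively closed Cantor-like set $\mG\subset(0,\e_*)$ with
\begin{equation}\label{measure}
\frac{|\mG\cap(0,\e_0)|}{\e_0}\ge1-C\e_0^3\qquad\forall\,\e_0\in(0,\e_*],
\end{equation}
such that, for every $\e\in\mG$, equation \eqref{eq:main2} with $\om=1+3\e^2$ has a solution $u_\e\in H^{r-2}$ satisfying
\[
\|u_\e-\e\bar v\|_{22}\le C\e^2,\qquad u_\e(-t,-x)=u_\e(t,x),\qquad\int_{\T^2}u_\e\,dt\,dx=0 .
\]
If the functions $g_i$ are $C^\infty$, so is $u_\e$.
\end{theorem}

\begin{remark}
Since $r-2\ge(r+28)/2$ for $r\ge32$, Theorem \ref{thm:main} contains Theorem 1.2 of \cite{Baldi}, with the same values $s_0=22$, $c_0=28$ and with $r_0=32$. In \cite{Baldi} the iteration requires $r_0>180$, the solution belongs to $H^s$ for $s<(r+28)/2$, and the right-hand side of \eqref{measure} is $1-C\e_0$. As there, ``Cantor-like'' refers to the removal of a sequence of resonant zones from an interval. We have not optimized the numbers.
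\end{remark}

\section{Motivations and comments}

Equation \eqref{eq:main} has small divisors, its linear part has an infinite-dimensional kernel, and its nonlinearity contains as many derivatives as the linear part. The KAM theorems of Liu \& Yuan \cite{LY} and Huang \cite{Huang} for Benjamin--Ono equations concern Hamiltonian perturbations with one derivative, and do not cover it.

To our knowledge, the only earlier proof of the existence result is Baldi's \cite{Baldi}. It follows the method created for standing water waves by Plotnikov \& Toland \cite{PT} and Iooss, Plotnikov \& Toland \cite{IPT}. At each step of a Nash--Moser scheme, the linearized operator is conjugated to constant coefficients up to order $-3$, by a change of variables and a four-step descent. It is then inverted by a Lyapunov--Schmidt decomposition. All the transformations, and their derivatives in the parameters, need tame estimates, and parameters are removed at every step. Later work on fully nonlinear dispersive equations, such as Feola \& Procesi \cite{FP}, also relies on a Nash--Moser scheme.

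Our aim is to show that most of this can be avoided. The proof rests on three observations.

\begin{itemize}
\item[$(i)$] Apply $\Lambda=(1-\pa_t^2-\pa_x^2)^{11}$ to the equation, and take as unknown $w=\Lambda h\in L^2$, where $h$ is the correction to an approximate solution. The chain rule gives an equation $\mL(\e,w)w=\e^2Q(\e,w)$, where $\mL$ is a linear operator with $C^{13}$ coefficients and $Q\in H^4$. The commutators with $\Lambda$ amount to bounded operators, because $\mH\pa_{xx}$ can be traded for $\pa_t$.

\item[$(ii)$] It is enough to reduce $\mL$ to constant coefficients up to a \emph{bounded} remainder. The small divisors lie near a parabola, hence far from each other. The identity \eqref{schur} then gives an inverse that loses one derivative. The kernel modes are treated together with the other small divisors.

\item[$(iii)$] The map $(\e,w)\mapsto\e^2\mL\inv Q$ is defined only at non-resonant pairs. On that set it is Lipschitz, with a small constant in $w$, and Kirszbraun's theorem extends it to all pairs. The fixed points of the extension form a Lipschitz curve, and the resonant values of $\e$ are removed once, along that curve.
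\end{itemize}

Several ingredients are borrowed. The bifurcation analysis of Section \ref{sec:bif} is Baldi's. The two transformations of Section \ref{sec:red} are the change of variables and the first descent step of \cite{Baldi}. They go back to \cite{PT,IPT}, as do the kernel formulae in the Appendix, and the second one is related to Tao's gauge transform \cite{Tao}. Eliminating the regular sites and exploiting the separation of the singular ones is the idea of Craig \& Wayne \cite{CW}; see Berti \& Bolle \cite{BB} for a completely resonant problem. Measuring operators by their commutators is in the spirit of Beals \cite{Beals}.

That a smoother remainder can replace a Nash--Moser scheme was shown, with paradifferential operators, by H\"ormander \cite{Hor}, by Delort \cite{Delort} for periodic solutions of semilinear Schr\"odinger equations, and by Alazard \& Shao \cite{AS1,AS2} for KAM theorems and quasilinear hyperbolic systems. Herman \cite{Herman} obtained a similar gain for circle maps by differentiating the equation. The closest work in method is \cite{AS2}. It develops a calculus of paracomposition operators, solves an extended equation for all frequencies, and selects the good ones afterwards. Step $(i)$ is an elementary substitute for paralinearization, and it lets us work with ordinary products and compositions. Lipschitz extension in the parameters is customary in KAM theory; in $(iii)$ we extend in the parameter and the unknown together. What we claim as new is the combination $(i)$--$(iii)$.

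No result of \cite{Baldi} is assumed. Beyond textbook facts we use two theorems: Kirszbraun's (Theorem \ref{thm:K}) and the one on compositions in Sobolev spaces (Lemma \ref{lem:comp}).

Section \ref{sec:setting} fixes the notation and Section \ref{sec:bif} studies $\bar v$. Step $(i)$ is Section \ref{sec:diff}, step $(ii)$ takes Sections \ref{sec:red} and \ref{sec:inv}, and step $(iii)$ is Section \ref{sec:fix}. The Appendix contains the classical estimates.

\section{Functional setting}\label{sec:setting}

For $n=(l,j)\in\Z^2$ let $e_n:=e^{i(lt+jx)}$ and $\la n\ra:=(1+|n|^2)^{1/2}$. We use the norms $\|\sum u_ne_n\|_s^2=\sum\la n\ra^{2s}|u_n|^2$. All regularity indices are integers. The projection onto the modes in a set $S\subset\Z^2$ is $\Pi_S$, the mean over $\T^2$ is $\Pi_C$, and $\pp:=I-\Pi_C$. The mean in one variable is written $\la\ \ra_x$ or $\la\ \ra_t$.

Let $X$ and $Y$ be the spaces of real $L^2$ functions that are, respectively, even and odd in the pair $(t,x)$, and let $X_0:=\pp X$. An operator $B$ is complex linear, with matrix given by $Be_{n'}=\sum_nB_{nn'}e_n$. We call $B$ \emph{even} if it maps $X\to X$ and $Y\to Y$ (on its domain), and \emph{odd} if it maps $X\to Y$ and $Y\to X$. Thus $B$ is odd when $B_{-n,-n'}=-B_{nn'}=\overline{B_{nn'}}$. The operators $\pa_t,\pa_x,\mH$ are odd.

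For $\alpha\in\N^2$ let $\ad^\alpha B$ be the iterated commutator of $B$ with $\pa_t,\pa_x$. Its matrix is $(i(n-n'))^\alpha B_{nn'}$. Let $\mB^q$ be the Banach space of operators with
\[
|B|_q:=\max_{|\alpha|\le q}\|\ad^\alpha B\|_{L^2\to L^2}<\infty .
\]

\begin{lemma}\label{lem:B}
$(i)$ One has $|BB'|_q\le C_q|B|_q|B'|_q$ and $|B_{nn'}|\le C_q|B|_q\la n-n'\ra^{-q}$. For $0\le s\le q$, $\|Bh\|_s\le C_q|B|_q\|h\|_s$.

$(ii)$ The following are continuously embedded in $\mB^q$: bounded Fourier multipliers, multiplications by functions in $C^q(\T^2)$, and operators $h\mapsto\int_\T k(t,x,x')h(t,x')\,dx'$ with $k\in C^q(\T^3)$.

$(iii)$ If $B\in\mB^q$ and $|B|_0\le1/2$, then $|(I+B)\inv|_q\le C_q(1+|B|_q)^q$.
\end{lemma}

\begin{proof} In the Appendix. \end{proof}

Part $(iii)$ needs smallness only in $|\ |_0$. For this reason higher regularity will require no further estimate.

\medskip

\emph{Notation.} Constants $C$ depend only on $k_1,\dots,k_m$ and $K_{g,32}$. The number $\e_*\in(0,1)$ is reduced finitely many times in terms of these constants. Always $\om=1+3\e^2$. The amplitude and the unknown range in the convex set
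\[
\Omega:=\{(\e,w)\in[0,\e_*]\times X_0:\ \|w\|_0^2\le\e\},
\]
on which $\e+\|w\|_0\le2\sqrt\e$. For a map $p$ from $\Omega$ to a Banach space,
\[
p=\mO(\e^k)\quad\text{means}\quad p=\e^k\tilde p,\ \text{ with $\tilde p$ bounded \emph{and Lipschitz} on $\Omega$, with constants $C$.}
\]
This symbol obeys the usual rules for sums and products. If $p=\mO(\e^k)$ in $C^q$, $k\ge1$, and $\phi$ is smooth near $0$, then $\phi(p)-\phi(0)=p\int_0^1\phi'(\lm p)\,d\lm=\mO(\e^k)$ in $C^q$. If $B=\mO(\e^2)$ in $\mB^8$, then $(I+B)\inv=I+\mO(\e^2)$ in $\mB^8$, by Lemma \ref{lem:B} and the resolvent identity.

\section{Bifurcation}\label{sec:bif}

The operator $L:=\pa_t+\mH\pa_{xx}$ has symbol $i(l+j|j|)$. Put
\[
n_j:=(-j|j|,j),\qquad \mV:=\{n_j:j\in\Z\},\qquad \mK:=\{n_j:|j|\in\{k_1,\dots,k_m\}\}.
\]
The kernel of $L$ is spanned by the modes in $\mV$, and $\bar v\in\Pi_\mK X$. Hypothesis \eqref{hyp k} says that $\rho>k_m$ and $\rho\notin\N$.

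\begin{lemma}\label{lem:pairs}
If $j_1,\dots,j_4$ are nonzero and $n_{j_1}+\dots+n_{j_4}=0$, then $j_1,\dots,j_4$ form two pairs of opposite numbers.
\end{lemma}

\begin{proof}
The four signs are not all equal. If $j_1,j_2,j_3$ had the same sign, we would get $(j_1+j_2+j_3)^2=j_1^2+j_2^2+j_3^2$, which is false. So two numbers are positive and two are negative. The two pairs of absolute values have equal sums and equal sums of squares, hence they coincide.
\end{proof}

\begin{proposition}\label{prop:bif}
Let $Ah:=3h_t+3(\bar v^2\,\pp h)_x$.

$(i)$ $\Pi_\mV\big(3\bar v_t+(\bar v^3)_x\big)=0$.

$(ii)$ $\Pi_\mK A:\Pi_\mK X\to\Pi_\mK Y$ is an isomorphism.

$(iii)$ If $n,n'\in\mV$ are distinct and not both in $\mK$, then $A_{nn'}=0$. If $n=n_j\notin\mK$, then $|A_{nn}|\ge j^2/C$.
\end{proposition}

\begin{proof}
Let $v=\sum v_je_{n_j}\in\Pi_\mK X$, so that $v_{-j}=v_j\in\R$. By Lemma \ref{lem:pairs}, the triples contributing to the mode $n_j\neq0$ of $v^3$ are the permutations of $(j,k,-k)$, $k>0$. There are six of them if $k\ne|j|$ and three if $k=|j|$. Hence the coefficient of $e_{n_j}$ in $3v_t+(v^3)_x$ is
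\begin{equation}\label{cubic}
3ij\,v_j\Big(\sum_{k\in\Z}v_k^2-v_j^2-|j|\Big).
\end{equation}
For $n_j\in\mK$ we have $\bar v_j^2=\rho-|j|>0$, and $\sum\bar v_k^2=2m\rho-(2m-1)\rho=\rho$. This proves $(i)$.

Differentiate \eqref{cubic} at $\bar v$. For $h\in\Pi_\mK X$ and $n_j\in\mK$, the coefficient of $e_{n_j}$ in $Ah$ is $6ij\,\bar v_j(\sum_k\bar v_kh_k-\bar v_jh_j)$. If all these vanish, each of the $2m$ numbers $\bar v_jh_j$ equals their sum, so $h=0$. Both spaces in $(ii)$ have dimension $m$, and $(ii)$ follows.

The row and the column of index $0$ of $A$ vanish, so the first claim in $(iii)$ follows from Lemma \ref{lem:pairs}. Finally $A_{n_jn_j}=3ij(\rho-|j|)$, because $\Pi_C(\bar v^2)=\rho$, and $\rho\notin\N$.
\end{proof}

By $(i)$ there is a trigonometric polynomial $\bar w\in X_0$ such that
\begin{equation}\label{wbar}
L\bar w=-3\bar v_t-(\bar v^3)_x,\qquad \Pi_\mV\bar w=0 .
\end{equation}

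\section{The differentiated equation}\label{sec:diff}

By \eqref{hyp g} and Taylor's formula, $g_i(x,\e z)=\e^4\tilde g_i(\e,x,z)$, where
\[
\tilde g_i(\e,x,z):=\frac16\int_0^1(1-\lm)^3D_z^4g_i(x,\lm\e z)[z,z,z,z]\,d\lm
\]
is of class $C^r$ on $\{|\e z|<1\}$. Let $P=(P_1,\dots,P_5):=(\pp,\mH,\pa_x,\mH\pa_x,\mH\pa_{xx})$. For $u=\e v$, with $\e>0$ and $v\in X_0$, equation \eqref{eq:main2} becomes
\begin{equation}\label{eq:v}
\mF(\e,v):=\om v_t+\mH v_{xx}+\e^2f(\e,x,Pv)=0,\qquad f:=3z_1^2z_3+\e\tilde g,
\end{equation}
where
\begin{align*}
\text{(I)}\quad&\tilde g=\tilde g_1(\e,x,z_1,z_2,z_3)+(\pa_x+z_3\pa_{z_1}+z_5\pa_{z_4})\,\tilde g_2(\e,x,z_1,z_4),\\
\text{(II)}\quad&\tilde g=\tilde g_0(\e,x,z_1,z_2,z_3,z_5).
\end{align*}
The function $f$ is of class $C^{r-1}$, and $f(\e,-x,z_1,-z_2,-z_3,z_4,-z_5)=-f(\e,x,z)$ by \eqref{hyp rev}. We look for a solution of the form
\begin{equation}\label{ansatz}
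v=\bar v+\e^2\bar w+\Lambda\inv w,\qquad \Lambda:=J^{11},\quad J:=1-\pa_t^2-\pa_x^2,\qquad(\e,w)\in\Omega .
\end{equation}

Let $f_\nu:=(\pa_{z_\nu}f)(\e,x,Pv)$. The functions $f_1,f_4$ are odd and $f_2,f_3,f_5$ are even, so each operator $f_\nu P_\nu$ is odd. Since $Pv\in H^{20}\subset C^{18}$, we have $f_\nu=\mO(1)$ in $C^{18}$. Define the functions $f_{\nu,\alpha}$ by Leibniz' rule,
\begin{equation}\label{leibniz}
\Lambda(f_\nu h)=\sum_{|\alpha|\le22}f_{\nu,\alpha}\,\pa^\alpha h .
\end{equation}
Each $f_{\nu,\alpha}$ is a linear combination of derivatives $\pa^\beta f_\nu$ with $|\alpha|+|\beta|$ even and at most $22$. We keep the coefficients with $|\alpha|\ge17$, which contain at most five derivatives of $f_\nu$, and freeze the others at the origin of $\Omega$, where they are trigonometric polynomials:
\[
\tilde f_{\nu,\alpha}(\e,w):=\begin{cases}f_{\nu,\alpha}(\e,w)&\text{if }|\alpha|\ge17,\\ f_{\nu,\alpha}(0,0)&\text{if }|\alpha|\le16.\end{cases}
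\]
Then $\tilde f_{\nu,\alpha}=\mO(1)$ in $C^{13}$. Define
\begin{equation}\label{def L}
\mL(\e,w):=L+\e^2\mA(\e,w),\qquad \mA:=3\pa_t+\sum_{\nu=1}^5\sum_{|\alpha|\le22}\tilde f_{\nu,\alpha}\,\pa^\alpha\Lambda\inv P_\nu .
\end{equation}
By construction $\mL$ is odd, $\mL1=0$, and
\begin{equation}\label{prop A}
\mA(0,0)=\Lambda A\Lambda\inv,\qquad \mA=\mO(1)\ \text{ as an operator } H^{q+2}\to H^q,\quad q=0,1 .
\end{equation}

\begin{proposition}\label{prop:Q}
There is a map $Q:\Omega\to Y\cap H^4$ such that
\begin{equation}\label{eq:w}
\Lambda\mF(\e,v)=\mL(\e,w)w-\e^2Q(\e,w)\qquad\text{whenever }w\in H^2,
\end{equation}
and
\begin{equation}\label{stima Q}
\|Q(\e,w)\|_4\le C\e,\qquad\|Q(\e,w)-Q(\e',w')\|_4\le C\big(|\e-\e'|+\sqrt{\e_*}\,\|w-w'\|_0\big).
\end{equation}
If $w\in H^s$, $0\le s\le r-27$, then $Q(\e,w)\in H^{s+4}$.
\end{proposition}

\begin{proof}
Let $w$ be smooth, and put $h:=\Lambda\inv w$, $U:=Pv$. By \eqref{wbar}, identity \eqref{eq:w} holds with the odd function
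\begin{equation}\label{def Q}
Q:=\sum_{\nu,\alpha}\tilde f_{\nu,\alpha}\,\pa^\alpha P_\nu h-\Lambda\big\{f(\e,x,U)-(\bar v^3)_x+3\e^2\bar w_t\big\}.
\end{equation}
By the chain rule, $\Lambda\{f(\e,x,U)\}$ is a sum of terms, each equal to a derivative of $f$ of order at most $22$ times a product of derivatives of $U$ of total order at most $22$. No term contains two factors of order $\ge17$. So this expression is affine in the group of variables $\pa^\alpha U_\nu$, $|\alpha|\ge17$. Linearizing it with respect to $U_\nu$ and comparing with \eqref{leibniz}, we see that the coefficient of such a variable is $f_{\nu,\alpha}$.

Consequently all the derivatives $\pa^\alpha P_\nu h$ with $|\alpha|\ge17$ cancel in \eqref{def Q}. What remains is a function of class $C^{r-23}$ of $\e,t,x$ and of
\[
\pa^\alpha P_\nu\Lambda\inv w,\qquad|\alpha|\le16 .
\]
We take it as the definition of $Q$ for all $w \in X_0$ with $\|w\|_0\le1$. The operators just displayed map $H^s$ to $H^{s+4}$, so Lemma \ref{lem:comp} gives the last assertion. Since $r-23\ge6$, the same lemma shows that $(\e,w)\mapsto Q\in H^4$ is of class $C^2$, with bounded derivatives. Oddness and \eqref{eq:w} extend by density.

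By \eqref{def Q} and \eqref{leibniz}, $Q(0,0)=0$ and $\pa_wQ(0,0)=0$. Hence $\|Q\|_4\le C(\e+\|w\|_0^2)$ and $\|\pa_wQ\|\le C(\e+\|w\|_0)$. On the convex set $\Omega$ this gives \eqref{stima Q}.
\end{proof}

Next we isolate the unbounded part of $\mL$. The even functions
\[
a:=1+\e^2f_5,\qquad c:=\e^2f_3
\]
satisfy $a=1+\mO(\e^3)$ and $c=\mO(\e^2)$ in $C^{13}$. The formulae for $\tilde g$ give
\begin{equation}\label{kappa}
\e^2f_4=\kappa\,a_x,\qquad\kappa=1\text{ in case (I)},\quad\kappa=0\text{ in case (II)}.
\end{equation}
This identity is the only reason for the special forms \eqref{types}. Put
\[
\mL_0:=\om\pa_t+(a\pa_{xx}+\kappa a_x\pa_x)\mH+c\,\pa_x .
\]
Call an operator \emph{elementary} if it is a fixed finite sum of products of the following factors: $\mH$, $\Pi_C$, $\pa^\alpha J\inv$ with $|\alpha|\le2$, and multiplications by functions that are $\mO(1)$ in $C^{12}$.

\begin{lemma}\label{lem:L0}
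$\mL=(I+\e^2B_1)\mL_0+\e^2B_2$, where $B_1,B_2$ are elementary and $B_1$ is even.
\end{lemma}

\begin{proof}
The operators $\sum_\alpha\tilde f_{\nu,\alpha}\pa^\alpha$ and $f_\nu\Lambda$ have the same terms of order $22$. Hence $\sum_\alpha\tilde f_{\nu,\alpha}\pa^\alpha\Lambda\inv=f_\nu+G_\nu$, where $G_\nu$ is a sum of terms $p\,\pa^\alpha\Lambda\inv$ with $|\alpha|\le21$ and $p=\mO(1)$ in $C^{13}$. Thus
\[
\mL=\mL_0+\e^2\Big(f_1P_1+f_2P_2+\sum_{\nu=1}^5G_\nu P_\nu\Big).
\]
For $|\alpha|\le22$, $\pa^\alpha\Lambda\inv$ is a product of eleven factors $\pa^\beta J\inv$ with $|\beta|\le2$. So $G_\nu$, $G_\nu\pa_t$, $G_\nu\pa_x$ are elementary, and only $G_5P_5$ needs attention. With the even operator $B_1:=G_5\,a\inv$,
\[
G_5P_5=B_1\mL_0-G_5\,a\inv\big(\om\pa_t+\e^2f_4\pa_x\mH+c\,\pa_x\big).
\]
The last term is elementary, as one sees by moving each derivative next to $G_5$ with the rule $p\,\pa h=\pa(ph)-(\pa p)h$.
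\end{proof}

\section{Reduction to constant coefficients up to a bounded remainder}\label{sec:red}

For a diffeomorphism $\psi$ of $\T^2$ we write $\Psi h:=h\circ\psi$.

\begin{proposition}\label{prop:red}
For $(\e,w)\in\Omega$ there exist real numbers $\mu_2=1+\mO(\e^3)$ and $\mu_1=\mO(\e^2)$, an odd diffeomorphism $\psi=\id+\mO(\e^2)$ in $C^{13}$, even operators $\Gamma_1,\Gamma_2=I+\mO(\e^2)$ in $\mB^8$, and an odd operator $R=\mO(1)$ in $\mB^8$, such that, on $H^2$,
\begin{equation}\label{conj}
\mL\Psi\Gamma_2=\Psi\Gamma_1(\mD+\e^2R),\qquad\mD:=\om\pa_t+\mu_2\mH\pa_{xx}+\mu_1\pa_x .
\end{equation}
Moreover $\Gamma_21=1$ and $R1=0$. If $w\in H^s$, $0\le s\le r-27$, then $\psi\in C^{13+s}$ and $\Gamma_1,\Gamma_2,R\in\mB^{8+s}$.
\end{proposition}

The proof takes the next two subsections. For operators, $\mO$ refers to $\mB^8$.

\subsection{Change of variables}

We take $\psi(t,x)=(\tau(t),y(t,x))$ with $y=x+\beta(t,x)+\gamma(t)$, where
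\begin{gather*}
\theta(t):=\la a^{-1/2}\ra_x,\qquad\mu_2:=\la\theta^{-2}\ra_t,\qquad
\tau:=\frac1{\mu_2}\int_0^t\theta^{-2}\,dt',\qquad\beta:=\int_0^x\big(\theta\inv a^{-1/2}-1\big)\,dx',\\
\sigma(t):=\big\la\om\beta_t(1+\beta_x)+c(1+\beta_x)^2\big\ra_x,\qquad\mu_1:=\la\sigma\ra_t,\qquad
\gamma:=\frac1\om\int_0^t(\mu_1\tau_t-\sigma)\,dt' .
\end{gather*}
The functions $\tau-t$, $\beta$, $\gamma$ are periodic, odd, and $\mO(\e^2)$ in $C^{13}$. The numbers $\mu_2,\mu_1$ are as stated. By construction $a\,y_x^2=\mu_2\tau_t$, so the chain rule gives
\[
\Psi\inv\tau_t\inv\mL_0\Psi=\om\pa_\tau+(\mu_2\pa_{yy}+b\,\pa_y)\,\Psi\inv\mH\Psi+c_1\pa_y,
\]
where
\[
b\circ\psi=\frac{a\,y_{xx}+\kappa a_xy_x}{\tau_t},\qquad c_1\circ\psi=\frac{\om y_t+c\,y_x}{\tau_t}.
\]
The function $b$ is odd and $c_1$ is even. Both are $\mO(\e^2)$ in $C^{11}$ by Lemma \ref{lem:change}$(i)$. Since $a\,y_{xx}=-\frac12a_xy_x$, we have $b=(\kappa-\frac12)\mu_2\,\pa_y\log(a\circ\psi\inv)$. Using also $dy=y_x\,dx$, we obtain
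\begin{equation}\label{means}
\la b\ra_y=0,\qquad\la c_1\ra_y=\frac{\sigma+\om\gamma_t}{\tau_t}=\mu_1 .
\end{equation}
By Lemma \ref{lem:L0} and Lemma \ref{lem:change}$(ii)$,$(iii)$,
\begin{equation}\label{L1}
\Psi\inv\mL\Psi=N\mL_1+\mO(\e^2),\qquad\mL_1:=\om\pa_\tau+(\mu_2\pa_{yy}+b\,\pa_y)\mH+c_1\pa_y,
\end{equation}
where $N:=\Psi\inv(I+\e^2B_1)\tau_t\Psi=I+\mO(\e^2)$ is even.

\subsection{Elimination of the first order terms}

Let $\Pi_+,\Pi_-,\Pi_0$ be the projections onto the modes with $j>0$, $j<0$, $j=0$. By \eqref{means}, the function
\[
p:=\exp\Big(\frac1{2i\mu_2}\int_0^y(c_1-\mu_1-ib)\,dy'\Big)
\]
is periodic. It satisfies $p=1+\mO(\e^2)$ in $C^{11}$ and $p(-\tau,-y)=\overline{p(\tau,y)}$. Therefore
\[
\Gamma_2:=p\,\Pi_++\bar p\,\Pi_-+\Pi_0
\]
is even, $\Gamma_2=I+\mO(\e^2)$, and $\Gamma_21=1$. Since $\mH p\,\Pi_+=-ip\,\Pi_++[\mH,p]\Pi_+$, Lemma \ref{lem:comm} gives
\begin{align*}
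\mL_1\,p\,\Pi_+&=\big(\om\pa_\tau-i\mu_2\pa_{yy}+(c_1-ib)\pa_y\big)\,p\,\Pi_++\mO(\e^2)\\
&=p\,\big(\om\pa_\tau-i\mu_2\pa_{yy}+(c_1-ib-2i\mu_2\,p_y/p)\,\pa_y\big)\Pi_++\mO(\e^2)
=p\,\Pi_+\mD+\mO(\e^2),
\end{align*}
with $\mD$ written in the variables $(\tau,y)$. Complex conjugation gives the same formula for $\bar p\,\Pi_-$, and $\mL_1\Pi_0=\om\pa_\tau\Pi_0=\Pi_0\mD$. Hence $\mL_1\Gamma_2=\Gamma_2\mD+\mO(\e^2)$. Together with \eqref{L1}, this is \eqref{conj} with $\Gamma_1:=N\Gamma_2$. For $\e>0$, \eqref{conj} shows that $R$ is odd and $R1=0$. At the origin the same holds by continuity.

If $w\in H^s$, $s\le r-27$, then $f_\nu\in C^{18+s}$, so every function and kernel in the construction has $s$ more derivatives. The operators we have inverted are of the form $I+B$ with $|B|_0\le1/2$. Lemma \ref{lem:B} and Remark \ref{rem:more} then give the last assertion of Proposition \ref{prop:red}. \qed

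\subsection{The operator on the kernel}

Write $\mD=L+\e^2\mD_1$. The coefficients of $\mD_1$ are $\mO(1)$.

\begin{lemma}\label{lem:kernel}
At $(\e,w)=(0,0)$ one has $(\mD_1+R)_{nn'}=(\Lambda A\Lambda\inv)_{nn'}$ for all $n,n'\in\mV$.
\end{lemma}

\begin{proof}
Apply \eqref{conj} to $e_{n'}$ and project by $\Pi_\mV$. Since $\Pi_\mV L=0$ and $Le_{n'}=0$, division by $\e^2$ gives
\[
\Pi_\mV\,\mA\Psi\Gamma_2\,e_{n'}=\Pi_\mV\,\Psi\Gamma_1(\mD_1+R)\,e_{n'} .
\]
Take $w=0$ and let $\e\to0$. Then $\Psi,\Gamma_1,\Gamma_2\to I$ strongly on $H^2$, and \eqref{prop A} gives the claim.
\end{proof}

\section{Inversion of the transformed operator}\label{sec:inv}

The symbol of $\mD$ is $i\lm_n$, with $\lm_n:=\om l+\mu_2j|j|+\mu_1j$. The set of \emph{singular sites} is
\[
S:=\{n\in\Z^2:|\lm_n|\le1/4\}.
\]

\begin{lemma}[Separation]\label{lem:sep}
$(i)$ If $n=(l,j)\in S$, then $\big|l+j|j|\big|\le C\e^2j^2$. In particular $j^2/2\le|l|\le2j^2$, and $C\e|j|\ge1$ unless $n\in\mV$.

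$(ii)$ If $n=(l,j)$ and $n'=(l',j')$ are distinct points of $S$, then $j\ne j'$ and $|n-n'|\ge(|j|+|j'|)/3$.
\end{lemma}

\begin{proof}
$(i)$ We have $\lm_n=\om(l+j|j|)+(\mu_2-\om)j|j|+\mu_1j$, so $\big|l+j|j|\big|\le1/4+C\e^2j^2$. The left-hand side is either $0$ or at least $1$.

$(ii)$ Since $|\lm_n-\lm_{n'}|\le1/2<\om$, we have $j\ne j'$. Then $\big|j|j|-j'|j'|\big|\ge|j|+|j'|\ge1$, and therefore $\om|l-l'|\ge(\mu_2-|\mu_1|-1/2)(|j|+|j'|)$.
\end{proof}

Fix a smooth even function $\chi:\R\to[0,1]$, equal to $1$ on $[-\frac18,\frac18]$ and to $0$ outside $[-\frac14,\frac14]$, and let $\eta(\lm):=(1-\chi(\lm))/\lm$. Let $\chi_\mD$ and $E$ be the Fourier multipliers with symbols $\chi(\lm_n)$ and $-i\eta(\lm_n)$. Then $E$ is odd, $|E|_0\le8$, and $\mD E=I-\chi_\mD$. Put
\[
W:=(I+\e^2ER)\inv,\qquad T:=RW .
\]
The operator $W$ is even, $W1=1$, and $T$ is odd. By Lemma \ref{lem:B},
\begin{equation}\label{stima T}
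|W|_8+|T|_8\le C,\qquad|T-R(0,0)|_8\le C\sqrt\e .
\end{equation}
Since $\mD+\e^2R=\mD(I+\e^2ER)+\e^2\chi_\mD R$, we have
\begin{equation}\label{schur}
(\mD+\e^2R)\,W=\mD+\e^2\chi_\mD T .
\end{equation}
On the right, the perturbation is confined to the rows in $S$. The diagonal entries are
\[
d_n=d_n(\e,w):=i\lm_n+\e^2\chi(\lm_n)T_{nn}.
\]
We say that $(\e,w)\in\Omega$ is \emph{non-resonant} if $\e>0$ and
\begin{equation}\label{dioph}
|d_n(\e,w)|\ge\e^2\la n\ra\inv\qquad\forall n\in\Z^2\setminus\mV .
\end{equation}

\begin{proposition}[Inversion]\label{prop:inv}
Let $(\e,w)$ be non-resonant.

$(i)$ $\e^2\|h\|_0\le C\|\mL h\|_1$ for all $h\in X_0\cap H^3$.

$(ii)$ For every $F\in Y\cap H^4$ there is a unique $h\in X_0\cap H^3$ with $\mL h=\e^2F$, and $\|h\|_3\le C\|F\|_4$.

$(iii)$ If in addition $w\in H^s$ and $F\in H^{s+4}$, $0\le s\le r-27$, then $h\in H^{s+3}$.
\end{proposition}

\begin{proof}
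Split $\mD+\e^2\chi_\mD T=\Delta+\e^2Z$, where $\Delta$ consists of the diagonal and of the block $\mK\times\mK$. Both parts are odd, $Z=\Pi_SZ$, and $|Z|_q\le C_q|T|_q$. Let $M$ be the multiplier with symbol $\la n\ra$ on $S$ and $\e^2$ outside $S$.

\emph{Step 1: the inverse of $\Delta$.} For $n\notin S$ we have $|d_n|>1/4$. For $n\in S\setminus\mV$ we have \eqref{dioph}. On $\mV$ we use Lemma \ref{lem:kernel}, \eqref{stima T} and Proposition \ref{prop:bif}, as follows.

Let $n=n_j\notin\mK$, $j\ne0$. If $|\lm_n|>1/8$, then $|d_n|\ge1/8-C\e^2$. Otherwise $\e^{-2}d_n=(\mD_1+T)_{nn}$, which differs from $A_{nn}$ by at most $C\sqrt\e\,j^2$. In both cases $|d_n|\ge\e^2/C$.

On $\mK$ we have $\chi(\lm_n)=1$, so the block $\mK\times\mK$ of $\e^{-2}\Delta$ differs from that of $\Lambda A\Lambda\inv$ by at most $C\sqrt\e$. Hence it maps $\Pi_\mK X$ onto $\Pi_\mK Y$, with inverse bounded by $C$. We extend this inverse by zero on $\Pi_\mK X$.

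These bounds give an odd operator $\Theta$, with $\Pi_C\Theta=0$, such that
\begin{equation}\label{Theta}
\Delta M\Theta=\e^2I\ \text{ on }Y\cap H^3,\qquad M\Theta\Delta=\e^2I\ \text{ on }X_0\cap H^2 .
\end{equation}
It is the sum of a Fourier multiplier and a $\mK\times\mK$ matrix, both bounded by $C$. Thus $|\Theta|_q\le C_q$ for every $q$.

\emph{Step 2: $Z$ absorbs the loss of derivatives.} We claim that
\begin{equation}\label{ZM}
|ZM|_q\le C_q|T|_{q+4}\quad(q\ge0),\qquad|ZM|_0\le C\sqrt\e .
\end{equation}
Write $ZM=\e^2Z(I-\Pi_S)+\Pi_SZM\Pi_S$. The first term satisfies both bounds. The second has entries $Z_{nn'}\la n'\ra$, with $n\ne n'$ in $S$. For such pairs Lemma \ref{lem:sep} gives
\[
\la n'\ra\le C|n-n'|^2,\qquad\sum_{n,n'\in S,\ n\ne n'}|n-n'|^{-4}\le C\sum_{j\ne j'}(|j|+|j'|)^{-4}\le C .
\]
Since $|Z_{nn'}|\le C_q|T|_{q+4}|n-n'|^{-q-4}$, the first bound follows by estimating each commutator by its Hilbert--Schmidt norm. The second follows in the same way from
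\begin{equation}\label{Z small}
|Z_{nn'}|\le C\sqrt\e\,|n-n'|^{-7}\qquad(n,n'\in S,\ n\ne n').
\end{equation}
To prove \eqref{Z small}, suppose first that one of $n,n'$ is not in $\mV$. Then $|n-n'|\inv\le C\e$ by Lemma \ref{lem:sep}, and we use $|T|_8\le C$. If both are in $\mK$, then $Z_{nn'}=0$. In the remaining case $R(0,0)_{nn'}=0$, by Lemma \ref{lem:kernel} and Proposition \ref{prop:bif}$(iii)$, and we use \eqref{stima T}.

\emph{Step 3: conclusion.} By \eqref{ZM} and Lemma \ref{lem:B}, the even operator $I+ZM\Theta$ is invertible, and $|(I+ZM\Theta)\inv|_4\le C$. The even operator $\Phi:=\Psi\Gamma_2W$ is invertible on $H^q$, $0\le q\le8$, and $\Phi1=1$. So $\pp\Phi$ is an automorphism of $X_0\cap H^q$, with inverse $\pp\Phi\inv$. Since $\mL\pp=\mL$, formulae \eqref{conj}, \eqref{schur} and \eqref{Theta} give
\[
\mL\,\pp\Phi=\Psi\Gamma_1(I+ZM\Theta)\Delta\qquad\text{on }X_0\cap H^2 .
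\]
Therefore the operator
\[
G:=\pp\Phi\,M\,\Theta\,(I+ZM\Theta)\inv\,\Gamma_1\inv\Psi\inv
\]
satisfies $G\mL=\e^2I$ on $X_0\cap H^3$ and $\mL G=\e^2I$ on $Y\cap H^4$. The factor $M$ loses one derivative. All the other factors, including $(I+ZM\Theta)\inv$, are bounded by $C$ on $H^q$, $0\le q\le4$. This proves $(i)$ and $(ii)$.

If $w\in H^s$, then $\Gamma_1\inv,\Gamma_2,W,T\in\mB^{8+s}$ by Proposition \ref{prop:red} and Lemma \ref{lem:B}$(iii)$. By \eqref{ZM} and the same lemma, $(I+ZM\Theta)\inv\in\mB^{4+s}$. As $\psi\in C^{13+s}$, $G$ maps $H^{s+4}$ to $H^{s+3}$.
\end{proof}

\begin{lemma}[Dependence on the parameters]\label{lem:Tnn}
The function $T_{nn}$ is Lipschitz on $\Omega$, with constant $C\la n\ra$.
\end{lemma}

\begin{proof}
Let a prime denote evaluation at $(\e',w')$, and let $\delta:=|\e-\e'|+\|w-w'\|_0$. Then
\[
|\lm_n-\lm_n'|\le C\delta(|l|+j^2)\le C\delta(|l|+|\lm_n|).
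\]
Both $\eta(\lm)$ and $\lm\eta(\lm)$ are bounded and Lipschitz, so $(1+|\lm|)\,|\eta(\lm)-\eta(\lm')|\le C|\lm-\lm'|$. It follows that $E-E':H^1\to L^2$ has norm at most $C\delta$. Now
\[
T-T'=(R-R')W'-T\big\{E(\e^2R-\e'^2R')+(E-E')\,\e'^2R'\big\}W',
\]
and $R',W'$ are bounded on $H^1$. Hence $\|(T-T')e_n\|_0\le C\delta\la n\ra$.
\end{proof}

\section{Contraction argument and Cantor set of parameters}\label{sec:fix}

\begin{proposition}\label{prop:final}
There is a curve $w:[0,\e_*]\to X_0$, with graph in $\Omega$, such that
\begin{equation}\label{curve}
w(0)=0,\qquad\|w(\e)-w(\e')\|_0\le C|\e-\e'|,
\end{equation}
and such that $\mG:=\{\e\in(0,\e_*):(\e,w(\e))\text{ is non-resonant}\}$ has the following properties.

$(i)$ For $\e\in\mG$, $w=w(\e)$ belongs to $H^{r-24}$ and solves $\mL(\e,w)w=\e^2Q(\e,w)$.

$(ii)$ $\mG$ is closed in $(0,\e_*)$, and $|(0,\e_0)\setminus\mG|\le C\e_0^4$ for all $\e_0\le\e_*$.
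\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\e\in\mG$ let $u_\e:=\e\big(\bar v+\e^2\bar w+\Lambda\inv w(\e)\big)\in X_0\cap H^{r-2}$. It solves \eqref{eq:main2}, by \eqref{eq:w} and the injectivity of $\Lambda$. By \eqref{curve}, $\|u_\e-\e\bar v\|_{22}\le C\e^2$. The construction of the curve and of $\mG$ uses only $r=32$. So, if the $g_i$ are smooth, the same $u_\e$ lies in $H^{r-2}$ for every $r$.
\end{proof}

\subsection{Proof of existence and regularity}

\begin{theorem}[Kirszbraun \cite{K}, Valentine \cite{V}]\label{thm:K}
A Lipschitz map from any subset of a real Hilbert space into a real Hilbert space has an extension to the whole space with the same Lipschitz constant.
\end{theorem}

For non-resonant $(\e,w)$, let $\mT(\e,w)\in X_0\cap H^3$ be the solution $h$ of $\mL(\e,w)h=\e^2Q(\e,w)$. Put also $\mT(0,0):=0$. By Proposition \ref{prop:inv}$(ii)$ and \eqref{stima Q}, $\|\mT(\e,w)\|_3\le C\e$.

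Let $h=\mT(\e,w)$ and $h'=\mT(\e',w')$, with $\e'\le\e$ and $\e>0$. Then
\[
\mL(h-h')=(\e^2Q-\e'^2Q')-(\e^2\mA-\e'^2\mA')h' .
\]
By \eqref{stima Q}, \eqref{prop A} and $\|h'\|_3\le C\e$, the $H^1$ norm of the right-hand side is at most $C\e^2(|\e-\e'|+\sqrt{\e_*}\,\|w-w'\|_0)$. Proposition \ref{prop:inv}$(i)$ gives
\[
\|h-h'\|_0\le C_1\big(|\e-\e'|+\sqrt{\e_*}\,\|w-w'\|_0\big),
\]
with $C_1$ independent of $\e_*$. Take $16C_1^2\e_*\le1$. Then $\mT$ is Lipschitz with constant $1/2$ for the Hilbert norm $(16C_1^2\e^2+\|w\|_0^2)^{1/2}$ on $\R\times X_0$. By Theorem \ref{thm:K} it extends to a map $\tilde\mT:\R\times X_0\to X_0$ with
\[
\|\tilde\mT(\e,w)-\tilde\mT(\e',w')\|_0\le2C_1|\e-\e'|+\tfrac12\|w-w'\|_0 .
\]
Let $w(\e)$ be the fixed point of the contraction $\tilde\mT(\e,\cdot)$. It satisfies \eqref{curve} with constant $4C_1$. In particular $\|w(\e)\|_0^2\le16C_1^2\e^2\le\e$ on $[0,\e_*]$, so the graph lies in $\Omega$.

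If $\e\in\mG$, then $\tilde\mT=\mT$ at $(\e,w(\e))$. Hence $w=w(\e)$ belongs to $H^3$ and solves $\mL w=\e^2Q$. If $w\in H^s$ with $s\le r-27$, then $Q\in H^{s+4}$ by Proposition \ref{prop:Q}, and $w\in H^{s+3}$ by Proposition \ref{prop:inv}$(iii)$. By induction $w\in H^{r-27}$, and one more step gives $w\in H^{r-24}$. This proves Proposition \ref{prop:final}$(i)$.

\subsection{Proof of the measure estimate}

We evaluate all quantities at $(\e,w(\e))$. The set $(0,\e_0)\setminus\mG$ is the union of the sets
\[
\mI_n:=\{\e\in(0,\e_0):|d_n(\e)|<\e^2\la n\ra\inv\},\qquad n=(l,j)\notin\mV .
\]
They are open by Lemma \ref{lem:Tnn}. If $\e\in\mI_n$, then $|\lm_n|\le C\e^2$. So $n\in S$, $\chi(\lm_n)=1$, and Lemma \ref{lem:sep} gives
\begin{equation}\label{count}
1\le\big|l+j|j|\big|\le C\e_0^2j^2,\qquad j^2/2\le|l|\le2j^2 .
\end{equation}
Thus $\mI_n$ is empty unless $|j|\ge1/(C\e_0)$, and for each $j$ it is nonempty for at most $C\e_0^2j^2$ values of $l$.

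Let $\e'<\e$ be two points of $\mI_n$. At both of them
\[
d_n=i(\om l+\mu_2j|j|+\mu_1j)+\e^2T_{nn}.
\]
We use $\om=1+3\e^2$, $\mu_2=1+\mO(\e^3)$, $\mu_1=\mO(\e^2)$, together with \eqref{curve}, \eqref{count} and Lemma \ref{lem:Tnn}. For $\e_*$ small they give
\[
\frac{4\e^2}{j^2}\ge|d_n(\e)-d_n(\e')|\ge(\e^2-\e'^2)\big(3|l|-C\e j^2-C|j|\big)\ge\e(\e-\e')j^2 .
\]
So $\mI_n$ has diameter at most $4\e_0j^{-4}$, and
\[
|(0,\e_0)\setminus\mG|\le\sum_{|j|\ge1/(C\e_0)}C\e_0^2j^2\cdot4\e_0j^{-4}\le C\e_0^4 .
\]
The proof of Proposition \ref{prop:final} is complete. \qed

\section{Appendix. Classical estimates}

\begin{proof}[Proof of Lemma \ref{lem:B}]
$(i)$ The commutators with $\pa_t,\pa_x$ are derivations, which gives the product estimate. The bound on the entries is read off the matrix of $\ad^\alpha B$. The bound on $H^s$ follows from $\pa^\alpha B=\sum_{\beta\le\alpha}\binom\alpha\beta(\ad^\beta B)\,\pa^{\alpha-\beta}$.

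$(ii)$ Fourier multipliers commute with derivatives. The commutators of a multiplication operator are the multiplications by the derivatives. For an integral operator, the commutators with $\pa_t$ and $\pa_x$ have kernels $k_t$ and $k_x+k_{x'}$.

$(iii)$ For $k\ge1$ and $|\alpha|\le q$, $\ad^\alpha(B^k)$ is a sum of at most $k^q$ products of $k$ factors, of which at least $k-q$ are equal to $B$. Hence $|B^k|_q\le k^q2^{q-k}(1+|B|_q)^q$, and the Neumann series converges in $\mB^q$.
\end{proof}

\begin{lemma}[Composition of functions]\label{lem:comp}
Let $q\ge2$ and let $\phi(t,x,z)$ be of class $C^q$ on $\T^2\times\R^d$. Then $U\mapsto\phi(\cdot,U)$ is continuous from $H^q(\T^2;\R^d)$ to $H^q$. If $\phi\in C^{q+2}$, this map is of class $C^2$. In that case, on bounded sets, the map and its two derivatives are bounded in terms of a local $C^{q+2}$ norm of $\phi$.
\end{lemma}

This is the standard consequence of Taylor's formula, the algebra property of $H^q$, and the inequality $\|\phi(\cdot,U)\|_q\le C\|\phi\|_{C^q}(1+\|U\|_q)$ for uniformly bounded $U$; see \cite[pp.~272--275]{Moser}. In Proposition \ref{prop:Q} we regard $\e$ as one more component of $U$, and cut $\phi$ off away from the range of the arguments.

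The next two lemmas use the formula
\[
\mH h(x)=\frac1{2\pi}\,\mathrm{p.v.}\!\int_\T h(x')\cot\frac{x-x'}2\,dx' .
\]
For a function $p$ on $\T^2$ put $p^\sharp(t,x,x'):=(p(t,x)-p(t,x'))\cot\frac{x-x'}2$. Near $x=x'$ this is a smooth function times $\int_0^1p_x(t,x'+\lm(x-x'))\,d\lm$. So $p\mapsto p^\sharp$ is a bounded linear map $C^q(\T^2)\to C^{q-1}(\T^3)$.

\begin{lemma}[Commutators with $\mH$]\label{lem:comm}
If $p=1+\mO(\e^2)$ in $C^{11}$, then $\pa_x^k[\mH,p]=\mO(\e^2)$ in $\mB^8$ for $k=0,1,2$.
\end{lemma}

\begin{proof}
The kernel is $-\pa_x^kp^\sharp/2\pi$, which is $\mO(\e^2)$ in $C^8$. Apply Lemma \ref{lem:B}$(ii)$.
\end{proof}

\begin{lemma}[Change of variables]\label{lem:change}
Let $\psi(t,x)=(\tau(t),y(t,x))$, with $\psi-\id$ periodic and $\mO(\e^2)$ in $C^{13}$. Then $\psi$ is a diffeomorphism of $\T^2$, the operators $\Psi^{\pm1}$ are bounded by $C$ on $H^q$ for $0\le q\le13$, and the following hold.

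$(i)$ If $p=\mO(\e^k)$ in $C^q$, $1\le q\le13$, then $p\circ\psi\inv=\mO(\e^k)$ in $C^{q-1}$. In particular $\psi\inv-\id=-(\psi-\id)\circ\psi\inv=\mO(\e^2)$ in $C^{12}$.

$(ii)$ $\pa_y^k(\Psi\inv\mH\Psi-\mH)=\mO(\e^2)$ in $\mB^8$ for $k=0,1,2$.

$(iii)$ If $B$ is elementary, then $\Psi\inv B\Psi=\mO(1)$ in $\mB^8$.
\end{lemma}

\begin{proof}
For $\e_*$ small, $|D\psi-I|\le1/2$. So $\psi$ is a diffeomorphism and $\psi\inv$ has Lipschitz constant at most $2$. The bounds on $\Psi^{\pm1}$ follow from the chain rule.

$(i)$ We may take $k=0$. Two maps of the family satisfy $\|\psi_1\inv-\psi_2\inv\|_{C^0}\le2\|\psi_1-\psi_2\|_{C^0}$, which gives the case $q=1$. A derivative of $p\circ\psi\inv$ of order at most $q-1$ has the form $p_1\circ\psi\inv$, where $p_1$ is a polynomial in $1/\det D\psi$ and in the derivatives of $p$ and $\psi-\id$ of order at most $q-1$. Thus $p_1=\mO(1)$ in $C^1$, and the case $q=1$ applies.

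$(ii)$ Write $\psi\inv(\tau,y)=(t(\tau),y+\zeta(\tau,y))$ and $\vartheta:=\frac12(\zeta(\tau,y)-\zeta(\tau,y'))$. Changing variable in the principal value, we find that $\Psi\inv\mH\Psi-\mH$ has kernel
\[
-\frac1\pi\,\pa_{y'}\log\frac{\sin\big(\frac{y-y'}2+\vartheta\big)}{\sin\frac{y-y'}2}
=-\frac1\pi\,\pa_{y'}\log\Big(\cos\vartheta+\frac{\sin\vartheta}{2\vartheta}\,\zeta^\sharp\Big).
\]
By $(i)$ the argument of the logarithm is $1+\mO(\e^2)$ in $C^{11}(\T^3)$. So the kernel is $\mO(\e^2)$ in $C^{10}$, and Lemma \ref{lem:B}$(ii)$ applies.

$(iii)$ It suffices to treat each type of factor. Multiplications and $\mH$ are covered by $(i)$ and $(ii)$, and $\Psi\inv\Pi_C\Psi h=\Pi_C(h\det D\psi\inv)$. For $|\alpha|\le2$, the difference $\Psi\inv\pa^\alpha\Psi-\pa^\alpha$ is a differential operator of order at most $2$, with coefficients $\mO(\e^2)$ in $C^{10}$. Hence $\Psi\inv J\Psi=(I+B')J$ with $B'=\mO(\e^2)$ in $\mB^8$, and
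\[
\Psi\inv\pa^\alpha J\inv\Psi=(\Psi\inv\pa^\alpha\Psi)J\inv(I+B')\inv=\mO(1)\quad\text{in }\mB^8 .\qedhere
\]
\end{proof}

\begin{remark}\label{rem:more}
Suppose that, at a given point of $\Omega$, the functions in Lemmas \ref{lem:comm} and \ref{lem:change} have $s$ more derivatives than stated. Then the same formulae show that the resulting operators belong to $\mB^{8+s}$. By Lemma \ref{lem:B}$(iii)$, this needs no further smallness of $\e$.
\end{remark}

\end{document}
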